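\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Theorem}[Thm]{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Proposition}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ev}{\mathbf e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Zero-One Law]{A Zero-One Law for Free States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Kakutani dichotomy for quasi-free states of CAR and CCR algebras is derived from an
elementary zero-one law, and the accompanying criteria from a Gaussian integral.
\end{abstract}
\maketitle

\section{Introduction}
Dichotomies between equivalence and singularity go back to Kakutani \cite{Ka} for product
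measures and to Feldman \cite{Fe} and H\'ajek for Gaussian measures. Their quantum counterpart
is due to Matsui and Yamagami \cite{MY}: two quasi-free states of a CAR or CCR algebra are either
\begin{enumerate}
\item quasi-equivalent, or
\item disjoint.
\end{enumerate}
For CCR algebras, they also characterize the first case by the positivity of a transition
probability and by a Hilbert-Schmidt condition. Their proof in that case rests on two long
papers, the quasi-equivalence criterion \cite{AY} and the determinant formula \cite{gqfs}.
To these it adds a reduction to separable spaces, a perturbation of the states and
non-commutative $L^p$-theory. The criterion has recently been reproved in \cite{CCS} by
purifying the states and splitting the result into a pure and an abelian part.

We observe here that the dichotomy needs none of this. A quasi-free state takes the value $0$ or
$1$ on the central support of any other, and this follows in a few lines from the Wick recursion
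(Proposition~\ref{CAR01}) or from the irreducibility of the Fock representation
(Proposition~\ref{CCR01}). For measures, it is an old idea to deduce dichotomies from zero-one
laws or ergodicity; see \cite{LM} and \cite{Ok}.

The remaining assertions in the two dichotomy theorems of \cite{MY} are proved as well, again
without using any quasi-equivalence criterion or transition probability formula.

\section{Preliminaries}
Inner products are linear in the second variable, and no separability is assumed.
States, representations and automorphisms of a C*-algebra $C$ are extended normally to $C^{**}$.
Let $z_\varphi \in C^{**}$ be the central support of a state $\varphi$. Quasi-equivalence of
$\varphi$ and $\psi$ means $z_\varphi = z_\psi$. Disjointness means $z_\varphi z_\psi = 0$ or,
equivalently, that the GNS representations have no non-zero intertwiner. Now
$\varphi(z_\psi) = 0$ implies $z_\varphi z_\psi = 0$, while $\varphi(z_\psi) = 1$ implies
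$z_\varphi \leq z_\psi$. Hence the dichotomy holds in a class of states as soon as
\begin{equation}\label{zeroone}
\varphi(z_\psi) \in \{0,1\} \quad \text{for all $\varphi$, $\psi$ in the class.}
\end{equation}

The CAR algebra $C(V)$ of a real Hilbert space $V$ is generated by the complexification $V^\C$
subject to $x^* = \overline x$ and $x^*y + yx^* = (x,y)1$. Its parity automorphism
$x \mapsto -x$ is denoted by $\epsilon$, and a functional is even if it is $\epsilon$-invariant.
A covariance operator is a positive operator $S$ on $V^\C$ with $S + \overline S = I$.
The quasi-free state $\varphi_S$ is the even state which obeys the Wick recursion
\begin{equation}\label{wick}
\varphi_S(y_1\cdots y_n x) = \sum_{k=1}^n (-1)^{k-1} (\overline{y_k},Sx)\,
\varphi_S(y_1 \cdots y_{k-1}y_{k+1} \cdots y_n)
\end{equation}
for odd $n$. When $S$ is a projection, $\varphi_S$ is a Fock state: it is pure, and it is the
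only state which vanishes on $x^*x$ for all $x \in \ker S$ (see \cite{Ar}).

Let next $V$ be a real vector space with a possibly degenerate alternating form $\sigma$.
The CCR algebra $C(V,\sigma)$ is the universal C*-algebra of unitaries $e^{ix}$ ($x \in V$) with
$e^{ix}e^{iy} = e^{-i\sigma(x,y)/2}e^{i(x+y)}$. A covariance form is a positive sesquilinear form
$S$ on $V^\C$ with $S - \overline S = i\sigma$, where
$\overline S(x,y) = \overline{S(\overline x,\overline y)}$. Its quasi-free state is given by
$\varphi_S(e^{ix}) = e^{-S(x,x)/2}$. For either algebra, $z_S$ stands for the central support of
$\varphi_S$.

The rest of this section is not needed for the zero-one laws.
Let $L^2(C)$ be the standard form of $C^{**}$ (\cite{Ha}), regarded as a bimodule, and let
$\varphi^{1/2}$ be the vector of the positive cone which represents $\varphi$. The transition
probability is $(\varphi^{1/2}|\psi^{1/2})$. We use the following general facts.
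\begin{enumerate}
\item[(a)] $\overline{C\varphi^{1/2}C} = z_\varphi L^2(C)$. For $\varphi = \varphi_S$, this space
is denoted by $L^2(S)$.
\item[(b)] The bounded operators commuting with both actions of $C$ form the center of $C^{**}$.
On the center, $z \mapsto (\varphi^{1/2}|z\psi^{1/2})$ is a positive functional, because positive
central elements preserve the cone.
\item[(c)] If $\varphi$ and $\psi$ are given by unit vectors $\xi$ and $\eta$ of one irreducible
representation, then $(\varphi^{1/2}|\psi^{1/2}) = |(\xi|\eta)|^2$.
\end{enumerate}

Two positive forms on a vector space can be written as $\alpha(x,y) = (jx|p\,jy)$ and
$\beta(x,y) = (jx|p'jy)$, where $j$ is a linear map with dense range in a Hilbert space and
$p$, $p'$ are commuting bounded positive operators. The \textbf{geometric mean}
$\sqrt{\alpha\beta}(x,y) = (jx|\sqrt{pp'}\,jy)$ does not depend on these choices (\cite{PW}),
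since $(p+p')^{1/2}j$ identifies the Hilbert space of $\alpha+\beta$ with the closure of the range
of $p+p'$. One writes $(\sqrt\alpha + \sqrt\beta)^2 = \alpha + 2\sqrt{\alpha\beta} + \beta$.
The forms are \textbf{Hilbert-Schmidt equivalent} if each is dominated by a multiple of the other
and $\alpha - \beta$ is given by a Hilbert-Schmidt operator on the Hilbert space of $\alpha+\beta$.

Modular theory enters only through the next lemma, which holds for any state. It restates the
description of $\varphi^{1/2}$ by geometric means in \cite{PW} and \cite{gmta}
(cf.~also \cite{RV}).

\begin{Lemma}\label{modular}
For a state $\varphi$ of $C$, there are a closed subspace $K \subset L^2(C)$, a bounded linear map
$j: C \to K$ with dense range and an operator $0 \leq p \leq I$ on $K$ such that
\[
a\varphi^{1/2} = \sqrt p\, j(a), \qquad \varphi^{1/2}a = \sqrt{I-p}\, j(a)
\qquad \text{for $a \in C$.}
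\]
\end{Lemma}

\begin{proof}
Put $M = C^{**}$, $L = L^2(C)$ and $\Omega = \varphi^{1/2}$. Let $e$ be the support of $\varphi$
and $f = 1-e$, so that $\overline{M\Omega} = Le$ and $\overline{\Omega M} = eL$. The space $eLe$
is the standard form of $eMe$, with $\Omega$ cyclic and separating. If $\Delta$ is the modular
operator there, $\Delta^{1/2}$ is the closure of $a\Omega \mapsto \Omega a$ ($a \in eMe$).
On $K = eLe \oplus fLe \oplus eLf$, set
\[
p = (I+\Delta)^{-1} \oplus I \oplus 0, \qquad
j(a) = (I+\Delta)^{1/2}eae\Omega \oplus fa\Omega \oplus \Omega af.
\]
The two identities then hold for all $a \in M$, and $j$ maps $eMe$, $fMe$ and $eMf$ onto dense
subspaces of the three summands. Since $\|j(a)\|^2 = \varphi(a^*a + aa^*)$, the map $j$ is
bounded and $j(C)$ is dense by Kaplansky's theorem.
\end{proof}

\section{CAR Dichotomy}
In this section $C = C(V)$. We first put the Wick recursion in a form which makes sense in
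$C^{**}$. This is a variant of Araki's characterization of $\varphi_S$ as a unique KMS state
(\cite{Ar}).

\begin{Lemma}\label{parts}
An even functional $\psi \in C^*$ satisfies
\begin{equation}\label{ibp}
\psi(ax) = \psi\bigl(a(Sx) + (Sx)a\bigr) \qquad (a \in C,\ x \in V^\C)
\end{equation}
if and only if $\psi = \psi(1)\varphi_S$.
\end{Lemma}

\begin{proof}
It is enough to consider $a = y_1\cdots y_n$. For even $n$, both sides vanish. For odd $n$,
\[
a(Sx) + (Sx)a = \sum_{k=1}^n (-1)^{k-1}(\overline{y_k},Sx)\, y_1\cdots y_{k-1}y_{k+1}\cdots y_n.
\]
So \eqref{ibp} is the recursion \eqref{wick} for $\psi$, which determines $\psi$ from $\psi(1)$.
\end{proof}

\begin{Proposition}[Zero-One Law]\label{CAR01}
For covariance operators $S$ and $T$, we have $\varphi_S(z_T) \in \{0,1\}$.
\end{Proposition}

\begin{proof}
Put $\psi(a) = \varphi_S(z_Ta)$. As $\varphi_T$ is even, $\epsilon(z_T) = z_T$ and so $\psi$ is
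even. By normality, $\varphi_S$ satisfies \eqref{ibp} for all $a \in C^{**}$. Replacing $a$ by
$z_Ta$, we see that $\psi$ satisfies \eqref{ibp} too, since $z_T$ is central.
Thus $\psi = \varphi_S(z_T)\varphi_S$, and evaluation at $z_T$ gives
$\varphi_S(z_T) = \varphi_S(z_T)^2$.
\end{proof}

Regard $V^\C \oplus V^\C$ as the complexification of the real Hilbert space $V \oplus iV$.
In the terminology of \cite{MY}, the \textbf{quadrature} of $S$ is the covariance operator
\[
P = \begin{pmatrix} S & \sqrt{S(I-S)}\\ \sqrt{S(I-S)} & I-S \end{pmatrix}
\]
for $V \oplus iV$. It is a projection with kernel
$\{\sqrt{I-S}\,x \oplus -\sqrt S\,x;\ x \in V^\C\}$.

\begin{Lemma}\label{vacuum}
For $x \in V^\C$, we have $(\sqrt{I-S}\,x)\varphi_S^{1/2} = \varphi_S^{1/2}(\sqrt S\,x)$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{modular} to $\varphi_S$. By \eqref{ibp},
\[
(j(a)|p\,j(x)) = \varphi_S(a^*x) = \varphi_S\bigl(a^*(Sx) + (Sx)a^*\bigr) = (j(a)|j(Sx))
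\]
for all $a \in C$. Hence $pj = jS$ on $V^\C$, and then $f(p)j = jf(S)$ for every continuous
function $f$. Both sides of the assertion are therefore equal to $\sqrt{p(I-p)}\,j(x)$.
\end{proof}

\begin{Theorem}[Dichotomy]
Two quasi-free states $\varphi_S$ and $\varphi_T$ of $C(V)$ are quasi-equivalent or disjoint,
i.e., $L^2(S) = L^2(T)$ or $L^2(S) \perp L^2(T)$. The quadratures $P$ of $S$ and $Q$ of $T$ satisfy
\[
(\varphi_P^{1/2}|\varphi_Q^{1/2}) = (\varphi_S^{1/2}|\varphi_T^{1/2})^2.
\]
\end{Theorem}

\begin{proof}
The dichotomy follows from Proposition~\ref{CAR01} and \eqref{zeroone}.

The formula is deduced from Lemma~\ref{vacuum} as in \cite{MY}. Let $\Pi$ be the canonical
unitary involution of $L^2(C)$ implementing $\epsilon$. It fixes $\varphi_S^{1/2}$ and satisfies
$\Pi(a\xi b) = \epsilon(a)(\Pi\xi)\epsilon(b)$. For $x \in V$ and $y \in iV$, the operators
$\xi \mapsto x\xi$ and $\xi \mapsto (\Pi\xi)y$ are self-adjoint, anticommute, and have squares
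$\|x\|^2/2$ and $\|y\|^2/2$. So
\[
\pi(x \oplus y)\xi = x\xi + (\Pi\xi)y \qquad (x, y \in V^\C)
\]
defines a representation of $C(V \oplus iV)$, in which $\varphi_S^{1/2}$ generates $L^2(S)$.
By Lemma~\ref{vacuum}, $\pi(\ker P)$ annihilates $\varphi_S^{1/2}$. This vector therefore
represents the pure state $\varphi_P$, and $L^2(S)$ is irreducible. The same holds for $T$ and $Q$.

If $L^2(S) = L^2(T)$, the formula is now (c). Otherwise the representations on $L^2(S)$ and
$L^2(T)$ are disjoint, because their restrictions to $C(V)$ are, and both sides vanish.
\end{proof}

\section{CCR Dichotomy}
In this section $C = C(V,\sigma)$. We recall the basic properties of the symmetric Fock space
$\Gamma(K)$ over a complex Hilbert space $K$ (see \cite{BR}, \cite{Pa}). The exponential vectors
satisfy $(\ev(k)|\ev(l)) = e^{(k|l)}$, and $\{\ev(k); k \in E\}$ is total whenever $E$ is a real
subspace with $E + iE$ dense in $K$. The Weyl unitaries
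\[
W(k)\ev(l) = e^{-\|k\|^2/2 - (k|l)}\ev(k+l) \qquad (k, l \in K)
\]
act irreducibly and satisfy $W(k)W(l) = e^{-i\im(k|l)}W(k+l)$. Their matrix elements between
exponential vectors show that, in the weak operator topology, $W(k) \to I$ as $\|k\| \to 0$ and
$W(k) \to 0$ as $\|k\| \to \infty$.

Let $K_S$ be the Hilbert space obtained from $(V^\C,S)$ by separation and completion.
Since $\im S = \sigma/2$ on $V$, the GNS representation of $\varphi_S$ is given on $\Gamma(K_S)$
by $\pi_S(e^{ix}) = W(x)$, with cyclic vector $\ev(0)$.

\begin{Proposition}[Zero-One Law]\label{CCR01}
For covariance forms $S$ and $T$, we have $\varphi_S(z_T) \in \{0,1\}$.
\end{Proposition}

\begin{proof}
Suppose first that $S(x,x)$ is not dominated on $V$ by any multiple of $T(x,x)$. Choose
$x_n \in V$ with $S(x_n,x_n) \to \infty$ and $T(x_n,x_n) \to 0$. If $v$ is an intertwiner, the
weak limit of $v\pi_T(e^{ix_n}) = \pi_S(e^{ix_n})v$ reads $v = 0$. So the states are disjoint and
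$\varphi_S(z_T) = 0$.

Suppose next that it is so dominated, and let $k \in K_S$. The real functional
$f(x) = \im(k|x)_{K_S}$ on $V$ is bounded relative to $T$, whence $f(x) = \im(l|x)_{K_T}$ for
some $l \in K_T$. The automorphism $\theta: e^{ix} \mapsto e^{-2if(x)}e^{ix}$ of $C$ is thus
implemented by $W(k)$ in $\pi_S$ and by $W(l)$ in $\pi_T$. In particular $\theta$ preserves
$\ker\pi_T = (1-z_T)C^{**}$, so $\theta(z_T) = z_T$ and
\[
W(k)\pi_S(z_T)W(k)^* = \pi_S(\theta(z_T)) = \pi_S(z_T).
\]
As $k \in K_S$ is arbitrary, the projection $\pi_S(z_T)$ is $0$ or $I$ by irreducibility.
\end{proof}

This proves the dichotomy. To decide which case occurs, we realize $L^2(S)$ by means of a
Gaussian measure. Let $V_S^\C$ be the Hilbert space of the form $S + \overline S$, with real part
$V_S$, and let $s$ be the operator on $V_S^\C$ which represents $S$. Then $\overline s = I-s$.
The form $\sqrt{S\overline S}$ is represented by $\sqrt{s(I-s)}$, so it is real and symmetric
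on $V$. The next formula expresses the known fact that the purification of a quasi-free state is
quasi-free (cf.~\cite{gqfs}, \cite{CCS}).

\begin{Lemma}\label{twosided}
For $x, y \in V$,
\[
(\varphi_S^{1/2}|e^{ix}\varphi_S^{1/2}e^{iy})
= \exp\Bigl(-\tfrac12 S(x,x) - \tfrac12 S(y,y) - \sqrt{S\overline S}(x,y)\Bigr).
\]
\end{Lemma}

\begin{proof}
For $w_x = e^{S(x,x)/2}e^{ix}$, the Weyl relations give
\[
\varphi_S(w_x^*w_y) = e^{S(x,y)}, \qquad \varphi_S(w_yw_x^*) = e^{\overline S(x,y)}.
\]
These kernels define two positive forms on the free vector space over the set $V$. By
Lemma~\ref{modular}, the forms are represented by $x \mapsto j(w_x)$ with the operators $p$ and
$I-p$. They are also represented by $x \mapsto \ev(x) \in \Gamma(V_S^\C)$ with the operators
$\Gamma(s)$ and $\Gamma(I-s)$, where $\Gamma(t)\ev(x) = \ev(tx)$. Both maps have dense range.
Computing the geometric mean in the two ways, we get
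\[
(w_x\varphi_S^{1/2}|\varphi_S^{1/2}w_y)
= \bigl(\ev(x)\big|\Gamma(\sqrt{s(I-s)})\ev(y)\bigr) = e^{\sqrt{S\overline S}(x,y)}.
\]
Now replace $x$ by $-x$.
\end{proof}

Let $X$ be the algebraic dual of $V$, with the measurable structure generated by the functions
$\hat x(\omega) = \omega(x)$ ($x \in V$). A finite measure on $X$ is determined by its Fourier
transform, and by Kolmogorov's theorem each positive symmetric form $q$ on $V$ is the covariance
of a centered Gaussian measure: $\int e^{i\hat x}d\mu = e^{-q(x,x)/2}$. Let $\mu_S$ be the one
with covariance
\[
q_S = \tfrac14\bigl(\sqrt S + \sqrt{\overline S}\bigr)^2.
\]

Let $\cH$ be the Hilbert space of half-densities on $X$. It is spanned by the symbols
$f\mu^{1/2}$, where $\mu$ is a finite measure and $f \in L^2(\mu)$, with
\[
(f\mu^{1/2}|g\nu^{1/2}) = \int \overline f g\,\sqrt{d\mu\,d\nu}.
\]
On $\cH$, the multiplication $m_x$ by $e^{i\hat x}$ and the translation
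$\tau_h: f\mu^{1/2} \mapsto f(\cdot - h)\mu(\cdot - h)^{1/2}$ by $h \in X$ are unitaries, and
$\tau_hm_x = e^{-ih(x)}m_x\tau_h$. Put $h_x = \sigma(x,\cdot)/2$. The last relation shows that
\[
e^{ix}\xi = m_x\tau_{h_x}\xi, \qquad \xi e^{ix} = m_x\tau_{-h_x}\xi
\]
are commuting left and right representations of $C$, with
\begin{equation}\label{bimodule}
e^{ix}\xi e^{iy} = e^{-i\sigma(x,y)/2}m_{x+y}\tau_{h_{x-y}}\xi,
\qquad e^{ix}\xi e^{ix} = m_{2x}\xi.
\end{equation}
In finite dimensions, this is the familiar action of Weyl operators on Wigner functions
(cf.~\cite{Po}). Note that the bimodule $\cH$ does not depend on $S$.

\begin{Proposition}\label{model}
There is an isometric bimodule map $U_S: L^2(S) \to \cH$ such that
$U_S\varphi_S^{1/2} = \mu_S^{1/2}$. Its range is contained in $L^2(\mu_S)\mu_S^{1/2}$.
\end{Proposition}

\begin{proof}
We work in $V_S^\C$ and put $c_\pm = \sqrt s \pm \sqrt{I-s}$. Then
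$\overline{c_\pm} = \pm c_\pm$ and $c_\pm^2 = I \pm 2\sqrt{s(I-s)}$. In particular $c_+$ is
invertible, and
\[
q_S(x,y) = \tfrac14(c_+x|c_+y), \qquad i\sigma(x,y) = (c_-x|c_+y).
\]
The map $x \mapsto \hat x \in L^2(\mu_S)$ extends by continuity to a Gaussian family indexed by
$V_S$, with covariance $q_S$. Given $x, y \in V$, the vector $k = 2ic_+^{-1}c_-(x-y)$ lies in
$V_S$ and satisfies
\[
q_S(k,\cdot) = h_{x-y}, \qquad q_S(k,x+y) = \sigma(x,y), \qquad q_S(k,k) = \|c_-(x-y)\|^2.
\]
Comparing Fourier transforms, we see that the translate of $\mu_S$ by $h_{x-y}$ is
$e^{\hat k - q_S(k,k)/2}\mu_S$ (the Cameron-Martin formula). Hence, by \eqref{bimodule},
\[
e^{ix}\mu_S^{1/2}e^{iy}
= e^{-i\sigma(x,y)/2 - q_S(k,k)/4}\, e^{i(\hat x + \hat y) + \hat k/2}\mu_S^{1/2},
\]
which belongs to $L^2(\mu_S)\mu_S^{1/2}$. On integration the phases cancel, and
\begin{align*}
(\mu_S^{1/2}|e^{ix}\mu_S^{1/2}e^{iy})
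&= \exp\bigl(-\tfrac12 q_S(x+y,x+y) - \tfrac18 q_S(k,k)\bigr)\\
&= \exp\bigl(-\tfrac18\|c_+(x+y)\|^2 - \tfrac18\|c_-(x-y)\|^2\bigr)\\
&= \exp\Bigl(-\tfrac14\|x\|^2 - \tfrac14\|y\|^2 - \sqrt{S\overline S}(x,y)\Bigr).
\end{align*}
Since $\|x\|^2 = 2S(x,x)$, this is the function in Lemma~\ref{twosided}. By the Weyl relations,
$a\varphi_S^{1/2}b \mapsto a\mu_S^{1/2}b$ therefore preserves inner products.
\end{proof}

The last ingredient is a classical computation from the Feldman-H\'ajek theory, whose proof we
include.

\begin{Lemma}\label{hellinger}
Let $\mu$ and $\nu$ be centered Gaussian measures on $X$ with covariances $q$ and $r$. Then
$\kappa = (\mu^{1/2}|\nu^{1/2})$ is strictly positive if and only if $q$ and $r$ are
Hilbert-Schmidt equivalent.
\end{Lemma}

\begin{proof}
Let $D$ be the self-adjoint contraction which represents $q-r$ on the Hilbert space of $q+r$.
Hilbert-Schmidt equivalence means that $\|D\| < 1$ and $\tr D^2 < \infty$.

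For a finite-dimensional subspace $F \subset V$, let $D_F$ be the compression of $D$ to the image
of $F$. Let $\rho_F$ be the conditional expectation, relative to $\mu+\nu$, of
$\rho = d\mu/d(\mu+\nu)$ given $\{\hat x; x \in F\}$. The Hellinger integral of the two laws of
these variables is $\kappa_F = \int\sqrt{\rho_F(1-\rho_F)}\,d(\mu+\nu)$. As $F$ increases,
$\kappa_F$ decreases by Jensen's inequality, and its limit is $\kappa$ because $\rho_F \to \rho$
in $L^2(\mu+\nu)$. An orthonormal eigenbasis of $D_F$, with eigenvalues $d_n$, gives variables
which are independent under both measures, with variances $(1 \pm d_n)/2$. Each contributes the
factor $(1-d_n^2)^{1/4}$ to $\kappa_F$. Thus
\[
\kappa^4 = \inf_F \det(I - D_F^2).
\]

If $\kappa > 0$, this gives $\|D_F\|^2 \leq 1 - \kappa^4$ and $\tr D_F^2 \leq -4\log\kappa$, and
both bounds pass to the strong limit $D$. Conversely, if $\|D\| < 1$ and $\tr D^2 < \infty$, then
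$-\log\det(I-D_F^2) \leq \tr D^2/(1-\|D\|^2)$ for all $F$, so $\kappa > 0$.
\end{proof}

\begin{Theorem}[Dichotomy]
For covariance forms $S$ and $T$ on a presymplectic vector space $(V,\sigma)$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $\varphi_S$ is quasi-equivalent to $\varphi_T$.
\item[(ii)] $(\varphi_S^{1/2}|\varphi_T^{1/2}) > 0$.
\item[(iii)] $(\sqrt S + \sqrt{\overline S})^2$ is Hilbert-Schmidt equivalent to
$(\sqrt T + \sqrt{\overline T})^2$.
\end{enumerate}
When these conditions fail, the two states are disjoint.
\end{Theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{CCR01} and \eqref{zeroone}. So does
(ii) $\Rightarrow$ (i), since disjoint states have orthogonal square roots. Put
$\kappa = (\mu_S^{1/2}|\mu_T^{1/2})$. By Lemma~\ref{hellinger}, (iii) means $\kappa > 0$.

(iii) $\Rightarrow$ (ii): Extend $u = U_S^*U_T$ by zero on $L^2(T)^\perp$. This is a contraction
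on $L^2(C)$ commuting with both actions, so (b) gives
\[
\kappa = (\varphi_S^{1/2}|u\varphi_T^{1/2}) \leq (\varphi_S^{1/2}|\varphi_T^{1/2}).
\]

(i) $\Rightarrow$ (iii): Since $\varphi_S^{1/2} \in L^2(T)$, we have
$U_T\varphi_S^{1/2} = g\mu_T^{1/2}$ with $g \in L^2(\mu_T)$. Applying $U_S$ and $U_T$ in turn and
using \eqref{bimodule}, we obtain
\[
\int e^{2i\hat x}\,d\mu_S = (\varphi_S^{1/2}|e^{ix}\varphi_S^{1/2}e^{ix})
= \int e^{2i\hat x}|g|^2\,d\mu_T \qquad (x \in V).
\]
Hence $\mu_S = |g|^2\mu_T$ and $\kappa = \int |g|\,d\mu_T > 0$.
\end{proof}

\begin{Remark}
Under (i), we also have $(\varphi_T^{1/2}|\varphi_S^{1/2}) = \int g\,d\mu_T \leq \kappa$, and
otherwise both numbers vanish. The proof thus yields
$(\varphi_S^{1/2}|\varphi_T^{1/2}) = (\mu_S^{1/2}|\mu_T^{1/2})$ in all cases. This recovers the
main result of \cite{gqfs}, where the measures $\mu_S$ appear up to a common rescaling.
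\end{Remark}

\end{document}
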